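\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.8cm]{geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newcommand{\cO}{\mathcal O}\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}\newcommand{\cG}{\mathcal G}
\newcommand{\cI}{\mathcal I}\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}\newcommand{\cN}{\mathcal N}
\newcommand{\cQ}{\mathcal Q}\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}\newcommand{\C}{\mathbb C}
\newcommand{\m}{\mathfrak m}\newcommand{\n}{\mathfrak n}
\newcommand{\hY}{\widehat Y}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Spec}{Spec}
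\DeclareMathOperator{\Pic}{Pic}\DeclareMathOperator{\ch}{ch}

\title[Jets on normal surfaces]{The optimal Reider type criterion
for $k$-jets on normal surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For every $e$ and $k$ we determine the smallest constant with which Reider's
theorem holds for $k$-jets at all points of multiplicity $e$ of complex normal
surfaces. No assumption is made on the singularities.
\end{abstract}
\maketitle

\section*{Introduction}

Let $X$ be a complex normal projective surface and $M$ a Weil divisor which is
Cartier at a point $x$. One says that $M$ \emph{generates $k$-jets} at $x$ if
every element of $\cO_X(M)\otimes\cO_X/\m_x^{k+1}$ comes from a global section.
A Cartier divisor is \emph{$k$-jet ample} if the same holds with $\m_x^{k+1}$
replaced by any product of $k+1$ maximal ideals.

A Reider type criterion with constant $\delta$ is a statement of the following
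form. Suppose that $L$ is pseudoeffective, $L^2>\delta$, and $K_X+L$ does not
generate $k$-jets at $x$. Then the failure occurs already on a curve $D$ such
that $L-2D$ is big and $LD-\delta/4\le D^2$.

After the work of Reider \cite{Re} and Beltrametti--Sommese \cite{BS}, Langer
\cite{La1} obtained such a criterion at smooth points, with $\delta=(k+2)^2$
(or $4\lfloor (k+2)^2/4\rfloor$ if $X$ is smooth), and at rational
singularities. In the singular case his constant is computed from the
fundamental cycle and the discrepancies, and it is unbounded already on rational
triple points. Criteria on general normal surfaces are due to Sakai \cite{Sa2},
Kawachi--Ma\c sek \cite{KM}, Langer \cite{La2} and Enokizono \cite{En}. Their
constants are also invariants defined by means of a resolution. They are well
understood for $k=0$, where we claim no new bound, and \cite{KM} gives
$\delta=8$ for $1$-jets at rational double points. The bounds of Larsen--Tenie
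\cite{LT} involve a correction term for Bogomolov's inequality, which again
depends on the singularities.

We show that the multiplicity alone suffices, at any normal point, and we find
the best constant. Put $q(n)=4\lfloor n^2/4\rfloor$ for $n\ge0$ and $q(n)=0$
for $n<0$. For $e\ge1$ and $k\ge0$ set
\[
\delta(e,k)=
\begin{cases}
(ek+2)^2/e & \text{if $k=0$, or if $k$ is even and $e\le4$,}\\[2pt]
(e-1)\,q(k+1)+q(k+3-e) & \text{otherwise.}
\end{cases}
\]
\emph{The criterion holds with $\delta=\delta(e,k)$ at every point of
multiplicity $e$} (Theorem~\ref{main}). \emph{For every pair $(e,k)$ it fails
with any smaller constant, even if only rational singularities are considered}
(Theorem~\ref{sharp}). For instance, the constant for very ampleness is
$\delta(e,1)=\max\{8,4e-4\}$.

Section 1 introduces a local invariant $\delta(\xi)$ of a linear functional
$\xi$ on jets. It is a variant of Wahl's local second Chern class
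(\cite{Wa}, \cite{La3}), and the use of such invariants in Reider's method goes
back to \cite{La2}. Section 2 contains the main new step: we bound
$\delta(\xi)$ by means of a projection of the singularity onto a plane. The
criteria are deduced in Section 3 from Bogomolov's theorem, as in \cite{Re} and
\cite{La1}. In Section 4 we construct the examples.

\section{Preliminaries}

We use Mumford's pull-back and intersection numbers for Weil divisors. A curve
is a nonzero effective divisor, and $\cO_D(K_X+L)$ stands for
$\cO_X(K_X+L)/\cO_X(K_X+L-D)$.

Let $J\subset\cO_X$ be an ideal with zero set $\{x_1,\dots,x_r\}$, and let $X^*$
be the complement of this set. Call $\epsilon\in H^1(X^*,\cO(-L))$ a
\emph{$J$-class} if its image in $\bigoplus H^2_{x_i}(\cO(-L))$ is nonzero and
annihilated by $J$.

\begin{lemma}\label{dual}
The map $H^0(\cO_X(K_X+L))\to\cO_X(K_X+L)\otimes\cO_X/J$ is not onto if and only
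if a $J$-class exists. The corresponding map for $\cO_D(K_X+L)$ is not onto if
and only if some $J$-class vanishes in $H^1(X^*,\cO(D-L))$.
\end{lemma}

\begin{proof}
Let $\cF$ be a Cohen--Macaulay sheaf of dimension $d$, with dual
$\cF'=\mathcal Ext^{2-d}(\cF,\omega_X)$. In the exact sequence
\[
H^{d-1}(X^*,\cF)\to\textstyle\bigoplus H^d_{x_i}(\cF)\to H^d(X,\cF)
\]
the second map is dual to $H^0(\cF')\to\bigoplus\widehat{\cF'}_{x_i}$. Taking
$\cF=\cO(-L)$ gives the first assertion. For the second take
$\cQ=\cO(D-L)/\cO(-L)$, whose dual is $\cO_D(K_X+L)$. The classes vanishing in
$H^1(X^*,\cO(D-L))$ are the coboundaries of elements of $H^0(X^*,\cQ)$, and
$H^1_{x_i}(\cQ)\to H^2_{x_i}(\cO(-L))$ is injective.
\end{proof}

\begin{notation}
Let $(R,\m)$ be the completed local ring of a point $x\in X$ of multiplicity
$e$. Let $\omega$ be its canonical module and $U$ its punctured spectrum. Fix a
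resolution $Y\to X$ with simple normal crossing exceptional divisor, such that
$\m_x\cO_Y=\cO_Y(-Z)$ is invertible. Put $\hY=Y\times_X\Spec R$.

A \emph{cycle} is a real combination $N=\sum N_iE_i$ of the curves $E_i$ lying
over $x$. We write $N^+$ for its positive part. The form $\ip{N,N'}=-N\cdot N'$
is positive definite, with norm $\|\cdot\|$. A cycle $N$ is \emph{antinef} if
$\ip{N,E_i}\ge0$ for all $i$. For a line bundle $\cL$ on $\hY$, let $[\cL]$ be
the cycle with the same degrees on the $E_i$. Write $Z=\sum z_iE_i$ and
$\rho_i=\ip{Z,E_i}\ge0$, so that $\sum z_i\rho_i=e$. We call $E_i$ a \emph{Rees
curve} if $\rho_i>0$. Expanding both sides shows that
\begin{equation}\label{dir}
\Big\langle\sum\phi_iz_iE_i,\sum\psi_iz_iE_i\Big\rangle
=\sum_i z_i\rho_i\phi_i\psi_i
+\sum_{i<l}z_iz_l(E_i\cdot E_l)(\phi_i-\phi_l)(\psi_i-\psi_l).
\end{equation}
\end{notation}

\begin{lemma}\label{min}
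Let $N=\sum\phi_iz_iE_i$ be antinef and $\phi=\min\phi_i$. The minimum is
attained on a Rees curve $E_i$, and $\rho_i\phi\ge\ip{N,E_i}\ge0$ for this
curve. If $P$ is antinef and $\beta=\ip{P,Z}$, then for every $t$
\begin{equation}\label{Q}
Q(N):=2\ip{N,tZ-P}-\|N\|^2\le(e-1)t^2+2(t-\beta)\phi-\phi^2 .
\end{equation}
\end{lemma}

\begin{proof}
We have $\ip{N,E_i}=\rho_i\phi_i+\sum_{l\ne i}z_l(E_i\cdot E_l)(\phi_i-\phi_l)$.
So if $\phi_i=\phi$ and $\rho_i=0$, the minimum is also attained on all
neighbours of $E_i$. The first assertion follows by connectedness. Next,
$N\ge\phi Z$ gives $\ip{N,P}\ge\phi\beta$. By \eqref{dir},
$Q(N)\le\sum z_i\rho_i(2t\phi_i-\phi_i^2)-2\beta\phi$. Counted with the
multiplicities $z_i\rho_i$, this sum has $e$ terms. One of them equals
$2t\phi-\phi^2$ and the others are at most $t^2$.
\end{proof}

Using Kawamata's covering lemma \cite[Proposition 4.1.12]{Laz}, fix a tower of
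smooth finite covers $Y_\nu\to Y$, of degrees $d_\nu$, such that each
exceptional $\mathbb Q$-divisor becomes integral on some $Y_\nu$. By local
duality, $H^1(U,\omega)=H^2_\m(\omega)$ is the space of linear functionals on
$R$ which vanish on a power of $\m$. Such a functional $\xi$ therefore defines
an extension $0\to\omega_U\to\cE_\xi\to\cO_U\to0$.

\begin{definition}
A \emph{model} of $\xi$ is a torsion free coherent sheaf $V$ on some $\hY_\nu$
which extends the pull-back of $\cE_\xi$. The extension induces an exact sequence
$0\to I_1\cL_1\to V\to I_2\cL_2\to0$, where the $\cL_i$ are line bundles and the
$I_i$ are ideals of finite colengths $l_i$. Put
\[
\delta(V)=\frac1{d_\nu}\Big(\big\|[\cL_1]-[\cL_2]\big\|^2+4l_1+4l_2\Big),
\qquad \delta(\xi)=\inf_V\delta(V).
\]
\end{definition}

The number $\delta(V)$ is unchanged by pull-back in the tower and by twisting
with an exceptional divisor. Let $V'\subset V$ be models and $\cT=V/V'$. Put
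$\Theta=c_1(\cT)$ and $\ch_2(\cT)=\chi(\cT)+K_{Y_\nu}\cdot\Theta/2$. Applying
Riemann--Roch to the two graded pieces of $\cT$ gives the usual formula for the
change of $4c_2-c_1^2$:
\begin{equation}\label{RR}
d_\nu\big(\delta(V')-\delta(V)\big)=4\ch_2(\cT)-2c_1(V)\cdot\Theta+\Theta^2 .
\end{equation}

\begin{lemma}\label{semi}
Let $\cL$ be a line bundle on $\hY$ extending $\omega_U$, and let $\Xi$ be a
finite dimensional vector space with a linear map to $H^1(\hY,\cL)$. If
$\delta(\xi)\le c$ on a nonempty Euclidean open subset of $\Xi$, then
$\delta(\xi)\le c$ on all of $\Xi$.
\end{lemma}

\begin{proof}
The extensions $0\to\cL\to V_\xi\to\cO\to0$ form a family of models with constant
$\delta(V_\xi)$. After a twist, any model of $\xi$ is the kernel of a surjection
from a pull-back of $V_\xi$ onto a sheaf $\cT$ on a thickening of the exceptional
curve. Fix $\nu$, the thickening, $c_1(\cT)$ and $\chi(\cT)$. The set of $\xi$
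admitting such a quotient is Zariski closed, since the relative Quot scheme is
proper. By \eqref{RR}, the set $\{\xi:\delta(\xi)<c'\}$ is thus a countable union
of Zariski closed sets. If $c'>c$, one of them equals $\Xi$ by Baire's theorem.
\end{proof}

Let $V$ be a locally free model on $\hY$. The \emph{type} of a line bundle $\cL$
is the cycle $2[\cL]-[\det V]$. We say that a line bundle $\cA$ \emph{maps to $V$
along} an effective integral cycle $S$ if there is a map $\cA|_S\to V|_S$ which
is nonzero on the fibres at all generic points of $S$. We call $\cA$ a
\emph{near subbundle} of $V$ if it maps to $V$ along every $S$ whose support
omits at least one Rees curve.

\begin{lemma}\label{modif}
Let $V$ have a line subbundle $\cL$ of type $W$, and let $N$ be a rational cycle.
Suppose that a line bundle $\cA$ of type $2G-W$ maps to $V$ along
$\lceil(W-N)^+\rceil$; this condition is empty if $N\ge W$. Then
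\[
\delta(\xi)-\delta(V)+\|W\|^2\le\|N\|^2+4\ip{(W-N)^+,G}.
\]
\end{lemma}

\begin{proof}
Put $\Theta_1=(N-W)^+$ and $\Theta_2=(W-N)^+$, and pull back to a cover on which
both are integral. Let $V_1=V+\cL(\Theta_1)$. By \eqref{RR},
\[
\delta(V_1)-\delta(V)=\|W+\Theta_1\|^2-\|W\|^2 .
\]
Since $\Theta_1$ and $\Theta_2$ have no common components, the exterior product
with $\cA$ gives a map $V_1\to(\det V_1\otimes\cA^{-1})|_{\Theta_2}$ with
cokernel of finite length. Let $V_2$ be its kernel. By \eqref{RR},
\[
\delta(V_2)-\delta(V_1)\le2\ip{2G-W-\Theta_1,\Theta_2}+\|\Theta_2\|^2 .
\]
Add the two relations and use $N=W+\Theta_1-\Theta_2$.
\end{proof}

From now on we write $b=e-2$ and $T(t)=(e-1)q(t)+q(t-b)$.

\begin{proposition}\label{num}
Let $e\ge2$, and let $P$ be an antinef cycle such that $\beta=\ip{P,Z}$ is an
integer $\ge b$. Let $V$ be a locally free model of $\xi$ on $\hY$ with a line
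subbundle of type $W=tZ-P$, where $t\ge0$ is an integer. If $t=2j+1$, assume also
that $V$ has a near subbundle of type $2G-W$, where $G=jZ$ or $G=j(Z+P)$. Put
$c=\delta(\xi)-\delta(V)+\|W\|^2$.
\begin{enumerate}
\item If $t=1$, then $c\le4/e$.
\item If $t\ne1$, and $\beta>b$ or $t\le b$, then $c\le T(t)$.
\end{enumerate}
\end{proposition}

\begin{proof}
We apply Lemma~\ref{modif} also to real cycles, approximating them from above by
rational ones. Let $N^0$ be the cycle of least norm with $N^0\ge W$. It is antinef
and orthogonal to $N^0-W$, so $c\le\|N^0\|^2=Q(N^0)$. By \eqref{Q},
$c\le(e-1)t^2+\max\{t-\beta,0\}^2$. This proves (2) for even $t$.

Let $t$ be odd and $k=t-1$. As $P$ is antinef, for either choice of $G$ we have
\begin{equation}\label{Phi}
c\le\Phi(N):=\|N\|^2+2k\ip{(W-N)^+,Z+P}
\quad\text{if $N_i\ge W_i$ for some Rees curve $E_i$.}
\end{equation}

Suppose $t=1$. Let $E_i^*$ be the basis dual to the $E_i$. The coefficient of
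$E_i$ in $E_i^*$ is $\|E_i^*\|^2$. Taking for $N$ a multiple of $E_i^*$ we get
$c\le\max\{W_i,0\}^2/\|E_i^*\|^2$ for each Rees curve. Now
$\sum\rho_iW_i=e-\beta\le2$, while $\sum\rho_i\|E_i^*\|\ge\|Z\|=\sqrt e$. This
gives (1).

Let $t\ge3$, so that $\beta\ge1$. Let $N$ minimize $\Phi$ among all cycles. Varying
one coefficient at a time shows that
\[
0\le\ip{N,E_i}\le k\ip{Z+P,E_i},
\]
with equality on the left if $N_i>W_i$ and on the right if $N_i<W_i$. Hence
$\Phi(N)=Q(N)$. Let $\phi_i$ and $\phi$ be as in Lemma~\ref{min}. If $N_i<W_i$ on
all Rees curves, that lemma gives $\phi\ge k$. Then $N^0_i\ge W_i>kz_i$ on all
Rees curves, and we replace $N$ by $N^0$. Otherwise \eqref{Phi} applies to $N$.
In both situations $c\le Q(N)$, and one of the following cases occurs.

\emph{Case 1: $\phi\ge k$.} The right side of \eqref{Q} decreases for
$\phi\ge k$, so
\[
c\le et^2-1-2\beta k=(e-1)q(t)+t^2+b-2\beta k .
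\]
If $b\ge t$, then $t^2+b-2\beta k\le t^2-b(2t-3)\le t(3-t)\le0$. If $b<t$, then
$\beta\ge b+1$, and
\[
(t-b)^2-1-(t^2+b-2\beta k)\ge b^2-3b-1+2k>0 .
\]
Either way $c\le T(t)$.

\emph{Case 2: $\phi<k$ and $k(Z+P)-N$ is antinef.} Pair the latter cycle with
$N-\phi Z\ge0$ and use \eqref{dir}. This gives
\[
\ip{N,P}\ge\phi\beta+\frac1k\sum z_i\rho_i(\phi_i-k)(\phi_i-\phi).
\]
Therefore $Q(N)\le\sum z_i\rho_i\psi(\phi_i)-2\beta\phi$, where
$\psi(y)=2ty-y^2-\frac2k(y-k)(y-\phi)$. We have $\psi(\phi)=2t\phi-\phi^2$ and
\[
\psi(k+y)=t^2-1-\frac{k+2}k\,y^2+\frac{2\phi}k\,y\le t^2-1+\frac{\phi^2}{t^2-1}.
\]
Put $\alpha=(b+1)/(t^2-1)$. Then
\[
c-(e-1)q(t)\le(\alpha-1)\phi^2+2(t-\beta)\phi .
\]
If $b\ge t$, then $(\alpha-1)k=\frac{b+1}{t+1}-k\le b-t$. Hence
$(\alpha-1)\phi\le b-t$, and the right side is at most $0$. If $d=t-b\ge1$, then
$\alpha<1$ and $t-\beta\le d-1$, so the right side is at most
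$(d-1)^2/(1-\alpha)$. Since $(b+1)(d+1)\le(t+2)^2/4\le2(t^2-1)$, we have
$\alpha\le2/(d+1)$. Thus $(d-1)^2/(1-\alpha)\le d^2-1\le q(d)$.
\end{proof}

\section{Relations with the multiplicity}

\begin{theorem}\label{local}
For a suitable choice of $Y$ over $x$, every functional $\xi$ vanishing on
$\m^{k+1}$ satisfies $\delta(\xi)\le\delta(e,k)$.
\end{theorem}

The proof occupies this section. Put $t=k+1$. Choose a reduction $(u,v)$ of $\m$,
and let $A=\C[[u,v]]$, with maximal ideal $\n$. Then $R$ is a free $A$-module of
rank $e$ and $\omega=\operatorname{Hom}_A(R,A)$. Let $\Sigma$ be the blow-up of
$\n$, with exceptional curve $F$ and $\cO(1)=\n\cO_\Sigma$. There is a map
$p\colon\hY\to\Sigma$ with $p^*F=Z$, and we write $\cO(1)$ for $\cO_{\hY}(-Z)$ as
well. The Rees curves are the $E_i$ which dominate $F$.

The space $H^1(\Sigma,\cO(-n))$ has a basis of \v Cech classes $u^{-a}v^{-a'}$
with $a,a'\ge1$ and $a+a'\le n$. It is the space of functionals on $A$ vanishing
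on $\n^{n-1}$. Here and below, nonpositive powers of $\n$ mean $A$.

If $e=1$, take $\hY=\Sigma$. Then $\xi$ has a model
$0\to\cO(-t-1)\to V\to\cO\to0$, and $\delta(V)=(t+1)^2$. For even $t$ there is a
nonzero map $\cO_F(-t/2)\to V|_F$, and Lemma~\ref{modif} with $N=2G=tZ$ gives
$\delta(\xi)\le t^2+2t$. So $\delta(\xi)\le q(t+1)=\delta(1,k)$. From now on
$e\ge2$.

\begin{notation}
Choose an $A$-basis $y_0=1,y_1,\dots,y_{e-1}$ of $R$ and weights $w_0=0$ and
$w_i\in\{1,2\}$ for $i>0$, as follows. The $y_i$ of weight $1$ give a basis of
$\m/(\m^2+\n R)$, and those of weight $2$ lie in $\m^2$. Then
$\m^t\supset\bigoplus\n^{t-w_i}y_i$. Equality holds for $t\le2$, by comparing
colengths, because $u,v$ are independent modulo $\m^2$. Let $s_i$ be the dual
basis of $\omega$. Consider the following locally free sheaves of rational
functions and rational forms on $\Sigma$:
\[
\cB=\cO\oplus\bigoplus_{i>0}\cO(-1)y_i,\qquad
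\cB'=\cO(-1)s_0\oplus\bigoplus_{i>0}\cO s_i,\qquad
\Lambda=\bigoplus_{i\ge0}\cO(w_i-1)s_i .
\]
We have $\cB=\m\cdot\cO(-1)\subset p_*\cO_{\hY}$. The sheaves $\cB'$ and $\Lambda$
consist of the forms which send $\cB$, respectively $\cB\cdot\cB$, into
$\cO(-1)$. Hence
\begin{equation}\label{mult}
\cB\cdot\Lambda\subset\cB',\qquad H^1(\cB)=0,\qquad H^1(\cB'(-1))=\C .
\end{equation}
Every functional vanishing on $\m^t$ lies in the finite dimensional space
$\Xi=H^1(\Sigma,\Lambda(-t))$. Put $\Gamma=H^0(\Lambda)$, so that
$\n\omega\subset\Gamma\subset\omega$. We choose $Y$ so that the sheaves of
rational forms $\Gamma\cO_{\hY}$ and $\omega\cO_{\hY}$ are invertible.

Let $s$ be a general linear combination of generators of $\Gamma$. Let $\beta$ be
the order of the determinant $\det s\in A$ of the multiplication
$s\colon R\to\omega$. By \eqref{mult}, $s$ maps $\cB$ to $\cB'$, and
$\det\cB'\otimes\det\cB^{-1}=\cO(b)$. Therefore $\beta\ge b$, with equality if and
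only if $s\cB=\cB'$ at the generic point of $F$. Put
\[
\cN=\Gamma\cO_{\hY}\ \text{ if }\beta>b,\qquad
\cN=\omega\cO_{\hY}\ \text{ if }\beta=b,\qquad P=-[\cN],\qquad W_n=nZ-P .
\]
After a linear change of $u,v$ we may assume that $u$ does not divide the initial
form of $\det s$, and that the section $u$ of $\cO(1)$ vanishes identically on
no $E_i$.
\end{notation}

\begin{lemma}\label{N}
We have $\Lambda\subset p_*\cN$, and $\cB'\subset p_*\cN$ if $\beta=b$. The cycle
$P$ is antinef and $\ip{P,Z}=\beta$.
\end{lemma}

\begin{proof}
The trace $\Tr\in\omega$ equals both $\sum y_is_i$ and $\sum\Tr(y_i)s_i$. Hence
\[
(e-1)s_0=\sum_{i>0}(y_i-\Tr y_i)s_i .
\]
Since $y_i$ is integral over the ideal $\n^{w_i}$, we have $\Tr y_i\in\n^{w_i}$.
So on $\hY$ we get
$\cO(-1)s_0\subset\sum_{i>0}\cO(w_i-1)s_i\subset\Gamma\cO_{\hY}$, which proves both
inclusions.

The bundle $\cN$ is globally generated, so $P$ is antinef. The section $s$
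generates $\cN$ at the generic points of the Rees curves. For $\beta=b$ this
holds because $\omega\subset s\cB$ at the generic point of $F$. Thus $\cN\cdot Z$
is the intersection number of $p^*F$ with the strict transform of
$\operatorname{div}s$. By the projection formula it equals the order of $\det s$.
\end{proof}

Consequently each $\xi\in\Xi$ has a model
\[
0\to\cN(-t)\to V_\xi\to\cO\to0 .
\]
Here $\delta(V_\xi)=\|W_t\|^2$, and the subbundle $\cN(-t)$ has type $W_t$. By
Lemma~\ref{semi} it suffices to bound $\delta(\xi)$ on a nonempty open subset
of $\Xi$.

\begin{lemma}\label{odd}
Let $t=2j+1$. For all $\xi$ in a nonempty Euclidean open subset of $\Xi$, the
model $V_\xi$ has a near subbundle $\cA$, where $[\cA]=j(Z+P)$ if $\beta>b$ and
$[\cA]=jZ$ if $\beta=b$.
\end{lemma}

\begin{proof}
Fix a Rees curve $E_i$. We first construct classes concentrated on $E_i$. Let
$\lambda$ be a general linear form in $u,v$, and let $\ell\subset\Sigma$ be its
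zero set as a section of $\cO(1)$. Then $p^{-1}(\ell)$ is a disjoint union of
formal discs, each meeting only one exceptional curve. Choose a disc $\gamma$
meeting $E_i$. The trace of $\gamma$ over $\ell$ gives a map
$\Tr_\gamma\colon R\to\C[[u]]$ which sends $\m^w$ into $(u^w)$. So
$u^{-t}\Tr_\gamma$ is a section of $\Lambda(1-t)|_\ell$. Let $\theta\in\Xi$ be its
coboundary for the sequence
\[
0\to\Lambda(-t)\xrightarrow{\ \lambda\ }\Lambda(1-t)\to\Lambda(1-t)|_\ell\to0 .
\]
On forms of degree $k$ in $u,v$, the functional $\theta$ is a nonzero multiple of
evaluation at the point $\ell\cap F$. As a section of
$\cN(1-t)|_{p^{-1}(\ell)}$, the element $u^{-t}\Tr_\gamma$ is zero outside
$\gamma$. Hence $\theta$ restricts to zero in $H^1(S,\cN(-t))$ for every effective
integral cycle $S$ omitting $E_i$.

It therefore suffices to find a section $f$ of $\cA^{-1}$, vanishing identically on
no exceptional curve, such that $f\xi'=0$ in $H^1(\hY,\cA^{-1}\otimes\cN(-t))$ for
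some $\xi'$ differing from $\xi$ by a combination of such classes $\theta$.
Indeed, $f|_S$ then lifts to $V_\xi|_S$. The open sets of $\xi$ obtained below for
the various $E_i$ have nonempty intersection. If $j=0$, then $\Xi=\C\theta$ and we
take $f=1$. Let $j\ge1$.

\emph{The case $\beta>b$.} Subtracting a combination of $t$ classes $\theta$, we
make $\xi'$ vanish on all forms of degree $k$ in $u,v$. Then
\[
\xi'=\sum_{a=1}^{2j}\sigma_au^{-a}v^{a-t},\qquad\sigma_a\in\Gamma .
\]
For $\xi$ in a dense Zariski open set we can take the $\sigma_a$ general in a fixed
large finite dimensional subspace of $\Gamma$. We use Sylvester's canonizant. Let
$f$ be the determinant of the matrix with rows
\[
(v^j,uv^{j-1},\dots,u^j)\quad\text{and}\quad
(\sigma_n,\sigma_{n+1},\dots,\sigma_{n+j}),\quad n=1,\dots,j .
\]
It is a section $f=\sum c_lu^lv^{j-l}$ of $\cN^{j}(j)$, and
$\sum_lc_l\sigma_{n+l}=0$ for $1\le n\le j$. These sums are the coefficients in
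$f\xi'$ of the monomials with both exponents negative. So $f\xi'$ is a coboundary.
If only $\sigma_j$ is nonzero, then $f=\pm(\sigma_ju)^j$. Since $\Gamma$ generates
$\cN$, a general $f$ vanishes identically on no exceptional curve.

\emph{The case $\beta=b$.} By \eqref{mult} and Lemma~\ref{N} it is enough to solve
\[
f\cdot(\xi+c\theta)=0\ \text{ in }H^1(\cB'(-j-1)),\qquad
f\in H^0(\cB(j)),\ c\in\C,
\]
with $f$ close to $u^j$ in a large finite dimensional subspace. For
$\xi_*=s/(u^jv^{j+1})$ the pair $(u^j,0)$ is a solution. By the implicit function
theorem, there are solutions for all $\xi$ near $\xi_*$ provided that the
derivative $(f,c)\mapsto f\xi_*+cu^j\theta$ is onto. Let $\ell_j\subset\Sigma$ be
the zero scheme of the section $u^j$ of $\cO(j)$, and consider the exact sequence
\[
H^0(\cB'(-1)|_{\ell_j})\to H^1(\cB'(-j-1))\xrightarrow{\ u^j\ }H^1(\cB'(-1))=\C .
\]
The class $f\xi_*$ is the image of $fs/v^{j+1}$. Multiplication by $s/v^{j+1}$ is
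an isomorphism $\cB(j)|_{\ell_j}\to\cB'(-1)|_{\ell_j}$, and $H^0(\cB(j))$ surjects
onto $H^0(\cB(j)|_{\ell_j})$ because $H^1(\cB)=0$. So the classes $f\xi_*$ fill the
kernel of $u^j$. Finally, $u^j\theta$ is not in this kernel, since
$\theta(u^k)\ne0$.
\end{proof}

Proposition~\ref{num}(2) does not cover the case $\beta=b<t$. There we find a second
subbundle, which reduces the problem to a smaller value of $t$.

\begin{lemma}\label{period}
Let $\beta=b$ and $t\ge\max\{2,b+1\}$. Let $t_0$ be the least integer
$\ge\max\{0,b-1\}$ with $t_0\equiv t\pmod2$. For all $\xi$ in a dense Zariski open
subset of $\Xi$, the model $V_\xi$ has a line subbundle of type $W_{t_0}$.
\end{lemma}

\begin{proof}
Put $n=(t+t_0)/2\ge b$ and $a=(t-t_0)/2\ge1$. The bundle $\cN(-n)$ has type
$W_{t_0}$, so we need a nowhere vanishing section of $V_\xi\otimes\cN^{-1}(n)$.

Let $\cI\subset\cB$ be the subsheaf of functions which vanish on the divisor of
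$s|_U$. The quotient $\cB/\cI$ has no associated points on $F$, and its cycle is the
strict transform of $\{\det s=0\}$. So $\cI$ is locally free, and $\cI|_F$ has
colength $b$ in $\cB|_F=\cO\oplus\cO(-1)^{e-1}$. If $b>0$, then $1$ is not a section
of $\cI|_F$. Indeed, the functions in $\cI+\cB(1)$ vanish where the strict transform
of $\operatorname{div}s$ meets $Z$. In that case the $e$ summands of $\cI|_F$ have
negative degrees with sum $-(e-1)-b$, so each degree is at least $-b$. If $b=0$,
then $\cI=\cB$. In both cases the theorem on formal functions gives
\begin{equation}\label{van}
H^1(\cI(m))=0\qquad\text{for }m\ge t_0 .
\end{equation}

Put $\cM=s^{-1}\cI$. Then $\cM\cdot\Lambda\subset\cB$ and
$\cM\cdot\omega\subset p_*\cO_{\hY}$. Both targets are reflexive, so this can be
checked in codimension one. Off $F$ we have $\cM=\omega^{-1}$, and at the generic
point of $F$ we use \eqref{mult} and $\omega\subset\cB'=s\cB$. The second inclusion
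says that $\cM\subset p_*\cN^{-1}$. By the first, each $\xi\in\Xi$ defines an
extension
\[
0\to\cB(-a)\to\cV_\xi\to\cM(n)\to0
\]
on $\Sigma$, together with a map $\cV_\xi\to p_*(V_\xi\otimes\cN^{-1}(n))$.

Let $g=v^{n-b}\det s\in H^0(\cO(n))$. The open sets $\{u\ne0\}$ and $\{g\ne0\}$
cover $\Sigma$, so the cocycle $s/(u^ag)$ defines a class $\xi_*\in\Xi$. Since
$\det s$ annihilates $\omega/Rs$, we have $g/s\in H^0(\cM(n))$. This section lifts
to $\cV_{\xi_*}$, with components $(u^{-a},g/s)$ over $\{u\ne0\}$ and $(0,g/s)$ over
$\{g\ne0\}$. The resulting section of $V_{\xi_*}\otimes\cN^{-1}(n)$ vanishes
nowhere: on the second set $g/s$ has no zeros, because $s\cdot(g/s)=g$ has none.

Moreover $H^1(\cV_{\xi_*})=0$. To see this, identify $\cM$ with $\cI$, and let
$\ell_a$ be the zero scheme of $u^a$. The connecting map is the composition
\[
H^0(\cI(n))\to H^0(\cI(n)|_{\ell_a})\xrightarrow{\ 1/g\ }
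H^0(\cB|_{\ell_a})\to H^1(\cB(-a)).
\]
The first arrow is onto by \eqref{van}, as $n-a=t_0$. The second is bijective, and
the third is onto because $H^1(\cB)=0$. Also $H^1(\cI(n))=0$ by \eqref{van}.

By cohomology and base change our section extends to the family $\cV_\xi$ near
$\xi_*$. Since the exceptional curve is proper, it remains nowhere vanishing for
$\xi$ in a Zariski neighbourhood of $\xi_*$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{local}]
By Lemma~\ref{semi} we may assume that $\xi$ satisfies the conclusions of Lemmas
\ref{odd} and \ref{period}, whenever they apply. Let $\varepsilon(n)\in\{0,1\}$ be
the parity of $n$. For $n\ge\max\{0,b-1\}$ we have
\begin{equation}\label{T}
T(n)=en^2-2bn+b^2-(e-1)\varepsilon(n)-\varepsilon(n-b).
\end{equation}
If $t=1$, Proposition~\ref{num}(1) gives $\delta(\xi)\le4/e$. Let $t\ge2$. Then
$\delta(e,k)=T(t)$, unless $t$ is odd and $b\le2$. In that case
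$\delta(e,k)=et^2-2bt+b^2/e\ge T(t)$. So if $\beta>b$ or $t\le b$, we conclude by
Proposition~\ref{num}(2) applied to $\cN(-t)$.

There remains the case $\beta=b<t$. Apply Proposition~\ref{num} to the subbundle of
type $W_{t_0}$. This is allowed for odd $t$ too, because the near subbundle has type
$P-Z=(t_0-1)Z-W_{t_0}$. Note that $\|W_n\|^2=en^2-2bn+\|P\|^2$. If $t_0\ne1$, then
$t_0\le b$, and \eqref{T} gives
\[
\delta(\xi)\le\|W_t\|^2-\|W_{t_0}\|^2+T(t_0)=T(t).
\]
If $t_0=1$, then $t$ is odd and $b\le2$, and
\[
\delta(\xi)\le\|W_t\|^2-\|W_1\|^2+4/e=et^2-2bt+b^2/e=\delta(e,k).\qedhere
\]
\end{proof}

\section{Main theorems}

\begin{theorem}\label{main}
Let $X$ be a complex normal projective surface and $L$ a pseudoeffective Weil
divisor. Let $x_1,\dots,x_r$ be distinct points, of multiplicities $e_1,\dots,e_r$,
at which $K_X+L$ is Cartier. For integers $k_i\ge0$ put
$J=\prod\m_{x_i}^{k_i+1}$ and $\delta=\sum\delta(e_i,k_i)$. Suppose that
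$L^2>\delta$ and that
\[
H^0(\cO_X(K_X+L))\to\cO_X(K_X+L)\otimes\cO_X/J
\]
is not onto. Then there is a curve $D$, passing through at least one $x_i$, such that
\begin{enumerate}
\item $H^0(\cO_D(K_X+L))\to\cO_D(K_X+L)\otimes\cO_X/J$ is not onto,
\item $L-2D$ is big,
\item $LD-\delta/4\le D^2$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{dual} there is a $J$-class $\epsilon$. It defines an extension
\[
0\to\cO(-L)\to\cE\to\cO\to0
\]
on $X^*$. Near $x_i$ we have $\cO(-L)\simeq\omega_X$, and the local class of
$\epsilon$ is a functional $\xi_i$ vanishing on $\m_{x_i}^{k_i+1}$. Fix $\delta'$ with
$\delta<\delta'<L^2$. By Theorem~\ref{local} there are models $V_i$ of $\xi_i$ with
$\sum\delta(V_i)<\delta'$. We may take them on a single surface
$\sigma\colon Y_\nu\to X$, on which $\sigma^*L$ is integral. Near the singular points
of $X^*$ the extension splits, and over them we use $\cO(-\sigma^*L)\oplus\cO$.

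These sheaves glue with the pull-back of $\cE$ to a torsion free sheaf on $Y_\nu$. By
the definition of $\delta(V_i)$, it has $c_1^2-4c_2=d_\nu(L^2-\sum\delta(V_i))$. Its
double dual $V$ therefore satisfies
\[
c_1(V)^2-4c_2(V)>d_\nu(L^2-\delta')>0 .
\]
By Bogomolov's theorem (see \cite{Re}), $V$ has a saturated invertible subsheaf $\cA$
such that $M=2c_1(\cA)-c_1(V)$ lies in the positive cone and
$M^2\ge c_1(V)^2-4c_2(V)$.

Let $H$ be ample on $X$. Then $M\cdot\sigma^*H>0$, so the pull-back of $\cE$ to the
Stein factorization of $\sigma$ is slope unstable. Semistability is preserved by
finite pull-backs of normal varieties in characteristic zero
\cite[Lemma 3.2.2]{HL}, so $\cE$ is $H$-unstable. Let $\cO(-D)\subset\cE$ be its
saturated destabilizing subsheaf. It does not depend on $\delta'$, and by uniqueness
its pull-back agrees with $\cA$ off the exceptional curves. Thus $M$ is numerically
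the sum of $\sigma^*(L-2D)$ and an exceptional $\mathbb Q$-divisor. Hence
$(L-2D)H>0$ and $(L-2D)^2>L^2-\delta'$. Letting $\delta'\to\delta$ we get
$(L-2D)^2\ge L^2-\delta>0$, which gives (2) and (3).

If the composition $\cO(-D)\to\cE\to\cO$ were zero, we would have $D\sim L$ and
$LH<0$. This is impossible, as $L$ is pseudoeffective. So we may take $D$ effective,
with the composition being the natural inclusion. Since this inclusion lifts to
$\cE$, the class $\epsilon$ vanishes in $H^1(X^*,\cO(D-L))$. Hence $D$ contains every
$x_i$ with $\xi_i\ne0$, and (1) follows from Lemma~\ref{dual}.
\end{proof}

\begin{corollary}
If $L$ is nef, the curve $D$ in Theorem~\ref{main} satisfies
\[
LD-\tfrac14\delta\le D^2<\tfrac12LD<\tfrac14\delta .
\]
\end{corollary}

\begin{proof}
Since $L-2D$ is big, $2LD<L^2$. The Hodge index theorem gives
$D^2\le(LD)^2/L^2<LD/2$ if $LD>0$, and $D^2<0$ if $LD=0$. The last inequality follows
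from the first two.
\end{proof}

\begin{theorem}
Suppose that all points of $X$ have multiplicity at most $e$, that $L$ is
pseudoeffective and that $K_X+L$ is Cartier. Let $k\ge1$ and $L^2>\delta(e,k)$. Then
either $K_X+L$ is $k$-jet ample, or there is a curve $D$ such that $\cO_D(K_X+L)$ is
not $k$-jet ample, $L-2D$ is big and $LD-\delta(e,k)/4\le D^2$.
\end{theorem}

\begin{proof}
For $k\ge1$ the defining formulas show that $\delta(e,k)$ is nondecreasing in $e$.
Also $\delta(e,k)/(k+1)$ is nondecreasing in $k\ge1$. For $e\ge5$ this holds because
$q(n)/n$ is nondecreasing. For $e\le4$ it holds because
$0\le\delta(e,t-1)-(et^2-2bt)\le e$. Finally
$\delta(e_i,0)\le4\le\delta(e,1)/2$. Hence $\sum\delta(e_i,k_i)\le\delta(e,k)$
whenever $e_i\le e$ and $\sum(k_i+1)=k+1$, and Theorem~\ref{main} applies.
\end{proof}

\section{Examples and further remarks}

\begin{theorem}\label{sharp}
Let $e\ge1$, $k\ge0$ and $\delta'<\delta(e,k)$. There exist a normal projective
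surface $X$, a point $x$ of multiplicity $e$ which is smooth or a rational
singularity, and a nef Weil divisor $L$ with $L^2>\delta'$, with the following
properties. The divisor $K_X+L$ is Cartier at $x$ and does not generate $k$-jets
there. However, $\cO_D(K_X+L)$ generates $k$-jets at $x$ for every curve $D$ such that
$L-2D$ is pseudoeffective and numerically nontrivial.
\end{theorem}

\begin{proof}
Put $t=k+1$. In this proof $Y$ is the minimal resolution of $x$ alone, or the blow-up
of $x$ if $e=1$. We use the following facts on rational singularities
(\cite{Ar}, \cite{Li}). The cycle $Z$ is the fundamental cycle, and
$H^0(\hY,\cO(-tZ))=\m^t$. Line bundles on $\hY$ are classified by their degrees on
the $E_i$, and the nef ones are globally generated. The local class group is finite.

\emph{Step 1: local data.} We find a singularity, nef line bundles $\cG,\cG'$ on $\hY$
and an effective integral cycle $S$ such that
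\[
\cG\otimes\cG'(S)\simeq\cO(-K_Y-tZ),\qquad \cG\cdot S=0,\qquad
\mu:=\ip{[\cG],[\cG']}>\max\{\delta'/4,0\}.
\]
If $k$ is even, we can take the cone over the rational normal curve of degree $e$,
with $S=0$ and $\cG=\cG'$ of degree $ek/2+1$. Then $4\mu=(ek+2)^2/e$. This settles the
first case in the definition of $\delta(e,k)$.

In the second case take the following tree of smooth rational curves. A central curve
$E_0$, with $E_0^2=-e$, carries $e-1$ arms. Each arm is a chain of $n$ curves of
self-intersection $-2$, with $n\gg0$. Let $E_1,\dots,E_{e-1}$ be the outer ends of the
arms. The fundamental cycle is reduced, so the singularity is rational. We have
$\rho_i=1$ for $0\le i<e$ and $\rho_i=0$ otherwise, so the multiplicity is $e$. The
bundle $\cO(-K_Y-tZ)$ has degree $d=t-b$ on $E_0$, degree $t$ on the ends and degree
$0$ elsewhere. Let $\cG$ have degrees $\max\{\lfloor d/2\rfloor,0\}$,
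$\lfloor t/2\rfloor$ and $0$, respectively.

If $d\ge0$, take $S=0$. If $d<0$, take $S=S_1+\dots+S_{|d|}$, where $S_l$ is the sum of
$E_0$ and the first $n-l$ curves of each arm. In the latter case $\cG'$ has degree
$\lceil t/2\rceil-1$ on the ends, degree $1$ on the $(n-|d|)$-th curve of each arm and
degree $0$ elsewhere. So $\cG'$ is nef and $\cG\cdot S=0$ in both cases.

By \eqref{dir}, the matrix $(\ip{E_i^*,E_l^*})_{0\le i,l<e}$ is inverse to the matrix
of the quadratic form $\sum_i\phi_i^2+\frac1n\sum_{i>0}(\phi_i-\phi_0)^2$. It
therefore tends to the identity as $n\to\infty$, and
\[
4\mu=4\ip{[\cG],[\cG'(S)]}\longrightarrow(e-1)q(t)+q(d)=\delta(e,k).
\]

\emph{Step 2: the surface.} Realize the singularity on a normal projective surface.
Passing to a compactified \'etale neighbourhood, we may assume that $\cG|_U$ and
$\cG'|_U$ are given by Weil divisors $B$ and $B'$. For some $a>0$ we have
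$a(B-B')\sim B_1$, where $B_1$ avoids $x$. Choose a rational function which is a unit
at $x$ and has order one along each component of $B_1$. Adjoin its $a$-th root and
normalize. This cover is \'etale over $x$ and makes $B_1$ divisible by $a$. Replace
the surface by the cover, $x$ by one of its preimages and $B'$ by $B'+B_1/a$. Now
$aB\sim aB'$.

Consider the subsheaves of $\cO(B)$ and $\cO(B')$, of finite colength, which are
defined at $x$ by $H^0(\cG)$ and $H^0(\cG')$. Twist both by the same sufficiently ample
line bundle. By Bertini's theorem, general sections define distinct prime divisors
$C$ and $C'$. On $\hY$ their strict transforms $\widetilde C$ and $\widetilde C'$ are
disjoint divisors of $\cG$ and $\cG'$.

Let $X$ be obtained by normalizing the graph of the pencil spanned by $aC$ and $aC'$,
away from $x$. The new curves dominate the base of the pencil. So on $X$ we still have
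$aC\sim aC'$, and $C\cap C'=\{x\}$. Put $L=C+C'$. Then $C^2=C\cdot C'=\mu>0$, so $L$ is
nef and $L^2=4\mu>\delta'$. By Step 1, $K_X+L$ is Cartier at $x$.

We claim that
\begin{equation}\label{one}
h^1(Y,\cO(-\widetilde C-\widetilde C'))=1 .
\end{equation}
The two curves are integral and disjoint, so it suffices to show that
$H^1(\cO_Y)=H^1(\cO_X)$ injects into $H^1(\cO_{\widetilde C})$. As $C$ is nef and big,
$H^1(X,\cO(-C))=0$ by Sakai's vanishing theorem \cite{Sa1}. Hence $\Pic^0X\to\Pic C$
has finite kernel. The kernel of $\Pic C\to\Pic\widetilde C$ is affine, whereas
$\Pic^0X$ is an abelian variety. So $\Pic^0X\to\Pic\widetilde C$ has finite kernel, and
\eqref{one} follows by passing to Lie algebras.

\emph{Step 3: jets.} Let $J=\m_x^t$. The divisors $\widetilde C$ and
$\widetilde C'+S$ are disjoint, which gives an exact sequence
\[
0\to\cO_Y(-\widetilde C-\widetilde C'-S)\to
\cO_Y(-\widetilde C)\oplus\cO_Y(-\widetilde C'-S)\to\cO_Y\to0 .
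\]
On $\hY$ its first term is $\cO(K_Y+tZ)$. Let $\epsilon$ be its class on $X^*$. The
local class of $\epsilon$ is nonzero, because the ideals of $C$ and $C'$ both lie in
$\m_x$. It is annihilated by $\m^t$, because $H^1(\hY,\cO(K_Y))=0$. So $\epsilon$ is a
$J$-class, and $K_X+L$ does not generate $k$-jets at $x$.

Conversely, every $J$-class extends to $H^1(Y,\cO(-\widetilde C-\widetilde C'-S))$.
Indeed, the obstruction lies in $H^2_Z(\cO(K_Y+tZ))$, which is dual to
$H^0(\hY,\cO(-tZ))=\m^t$, and it is the restriction of the local functional to $\m^t$.
By \eqref{one}, every $J$-class is therefore a multiple of $\epsilon$.

Suppose now that $\cO_D(K_X+L)$ does not generate $k$-jets at $x$. By
Lemma~\ref{dual}, the inclusion $\cO(-D)\to\cO$ lifts to $\cO(-C)\oplus\cO(-C')$. So
$D-C$ is numerically equivalent to an effective divisor. Then $L-2D\equiv-2(D-C)$ is
pseudoeffective only if it is numerically trivial.
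\end{proof}

\noindent\emph{Remarks.}

(1) In these examples, as in Theorem~\ref{main}, $K_X+L$ is required to be Cartier
only at $x$. If $\cG\simeq\cG'$, no cover is needed in Step 2 and $X$ can be taken
smooth away from $x$. This includes the cones, and the case where $k$ is odd and $e$
is even with $e\le k+3$.

(2) The constant $\delta(e,k)$ is optimal as a function of $e$ and $k$, but an
individual singularity may admit a smaller one. The proof of Theorem~\ref{main} works
with any upper bounds for the numbers $\delta(\xi_i)$. At a rational point, $\xi$ comes
from $H^1(\hY,\cO(K_Y+tZ))$ on the minimal resolution, as in Step 3. Hence also
$\delta(\xi)\le-(K_{Y/X}+(k+1)Z)^2$, which is the bound given by the method of
\cite{La1}. For a $(-3)$-curve with three arms of $n$ curves of self-intersection $-2$
one has $-K_{Y/X}^2=(n+1)/3$. So that bound tends to infinity with $n$, while
$\delta(3,k)\le(3k+2)^2/3$.

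\end{document}
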